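\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Uniqueness of the excited states of a nucleon]{Uniqueness and Non-degeneracy of the Symmetric Excited States for a Mean-Field Model for a Nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the symmetric solutions of the nonrelativistic limit of the $\sigma$-$\omega$ model for one nucleon. Le Treust and Rota Nodari constructed, for each $k$, a localized solution whose components have $k$ nodes. We prove that it is unique up to sign and non-degenerate. This holds for every $k$, for all parameters that allow localized solutions, and in every dimension $d\ge2$. As a consequence, each of these states is a limit of excited states of the relativistic model.
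\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper classifies the symmetric excited states of the system
\begin{equation}\label{dirac}
\left\{\begin{aligned}
&i\bm\sigma\cdot\nabla\chi+|\chi|^2\varphi-a|\varphi|^2\varphi+b\varphi=0,\\
&-i\bm\sigma\cdot\nabla\varphi+(1-|\varphi|^2)\chi=0,
\end{aligned}\right.
\end{equation}
which Esteban and Rota Nodari \cite{ER} obtained as a nonrelativistic limit of the $\sigma$-$\omega$ model of nuclear physics. Here $a,b>0$, the unknowns $\varphi,\chi$ map $\R^3$ to $\mathbb C^2$, and $\bm\sigma$ denotes the Pauli matrices. For spinors of the form
\begin{equation}\label{ansatz}
\varphi(y)=g(r)\begin{pmatrix}1\\0\end{pmatrix},\qquad
\chi(y)=if(r)\,\frac{\bm\sigma\cdot y}{r}\begin{pmatrix}1\\0\end{pmatrix},\qquad r=|y|,
\end{equation}
with $f,g$ real, one is led to the case $d=3$ of the Cauchy problem
\begin{equation}\label{radial}
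\left\{\begin{aligned}
&f'+\frac{d-1}{r}f=g(f^2-ag^2+b),\\
&g'=f(1-g^2),\\
&f(0)=0,\quad g(0)=x.
\end{aligned}\right.
\end{equation}
For general $d$, this is the radial form of the spinless model of \cite{LR}. We write $(f_x,g_x)$ for the solution and call it \emph{localized} if it is global and tends to $(0,0)$ at infinity. By symmetry, it is enough to take $x>0$.

Nontrivial localized solutions require $a>2b$, and in that range there is one with $g>0$ \cite{ER}. For $d=3$, Le Treust and Rota Nodari \cite[Theorem 1.1]{LTR} found an increasing sequence of initial data whose solutions are localized and have $k=0,1,2,\dots$ nodes. Their shooting argument does not say how many solutions have $k$ nodes. Lewin and Rota Nodari \cite{LR} proved uniqueness and non-degeneracy for $k=0$, and this was recently extended to positive solutions with other powers in \cite{BLR}. We treat every $k$.

\begin{thm}\label{main}
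Let $d\ge2$ be an integer and let $a>2b>0$. There is a sequence $0=x_{-1}<x_0<x_1<\cdots$, converging to $1$, such that the following holds for every $k\ge0$.
\begin{enumerate}
\item The solution $(f_{x_k},g_{x_k})$ is localized and decays exponentially. Each of its components has exactly $k$ zeros in $(0,+\infty)$.
\item If $x_{k-1}<x<x_k$, then $g_x$ has exactly $k$ zeros and $(f_x,g_x)$ tends to $(0,(-1)^k\sqrt{b/a})$ at infinity. No $x\ge1$ gives a localized solution. In particular, $\pm(f_{x_k},g_{x_k})$ are the only localized solutions with $k$ nodes.
\item The function $\partial_xg_x|_{x=x_k}$ has exactly $k+1$ zeros and is unbounded. The two equations of \eqref{radial}, linearized at $(f_{x_k},g_{x_k})$, have no nontrivial bounded solution on $(0,+\infty)$.
\end{enumerate}
\end{thm}

Point (3) concerns symmetric perturbations only. It is enough to return to the relativistic model, in which a nucleon $(\psi,\zeta)$ of mass $m$ is coupled to two meson fields $S$ and $V$ on $\R^3$:
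\begin{equation}\label{rel}
\left\{\begin{aligned}
&-i\bm\sigma\cdot\nabla\zeta+(S+V+\mu)\psi=0,\\
&-i\bm\sigma\cdot\nabla\psi=(2m-\mu+S-V)\zeta,\\
&(-\Delta+m_\sigma^2)S=-\gamma_\sigma^2(|\psi|^2-|\zeta|^2),\\
&(-\Delta+m_\omega^2)V=\gamma_\omega^2(|\psi|^2+|\zeta|^2).
\end{aligned}\right.
\end{equation}
The next theorem is due to \cite{LR} when $k=0$, and we follow the same approach.

\begin{thm}\label{thmrel}
Fix $\kappa,\lambda,\mu,C,D>0$ with $\lambda>2\kappa\mu$, and let
\[
m_\sigma^2=Cm^2,\quad m_\omega^2=m_\sigma^2+D,\quad
\gamma_\sigma^2=\kappa m\,m_\sigma^2,\quad \gamma_\omega^2=(\kappa m-\lambda)m_\omega^2 .
\]
For every $k\ge0$ and every $m$ large enough (depending on $k$), the system \eqref{rel} has a solution with
\begin{equation}\label{scaling}
\psi(y)=\kappa^{-1/2}\varphi_m(\sqrt m\,y),\qquad \zeta(y)=-(4\kappa m)^{-1/2}\chi_m(\sqrt m\,y),
\end{equation}
where $(\varphi_m,\chi_m)$ is of the form \eqref{ansatz} and both its radial components have exactly $k$ zeros in $(0,+\infty)$. As $m\to+\infty$, $(\varphi_m,\chi_m)$ converges in $H^2(\R^3)$ to the solution of \eqref{dirac} given by $(f_{x_k},g_{x_k})$, with $a=2\lambda/\kappa$ and $b=2\mu$.
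\end{thm}

As observed in \cite{LR}, the substitution $g=\sin u$ and a dilation turn \eqref{radial} into the radial equation $\Delta u+h(u)=0$, where $h=F'$ and
\begin{equation}\label{hF}
h(s)=\sin s\cos s\,(\sin^2s-\beta),\qquad F(s)=\tfrac14\sin^4s-\tfrac\beta2\sin^2s,\qquad \beta=\tfrac ba .
\end{equation}
Theorem \ref{main} should therefore be compared with what is known about nodal solutions of scalar field equations.

Cort\'azar, Garc\'ia-Huidobro and Yarur \cite{CGY} proved uniqueness for each number of nodes when $2\le d\le4$ and $(F/h)'\ge(d-2)/2$ beyond the positive zero of $F$. Chen and Wang \cite{CW} showed how to use this criterion when $h$ has a second positive zero. For \eqref{hF}, the inequality holds when $d=2$, when $d=3$ and $a\le10b$, and when $d=4$ and $5a\le12b$. It fails in all other cases (Remark \ref{remCGY}). Uniqueness in those three ranges is thus within the reach of \cite{CGY,CW}. A second criterion of \cite{CGY}, for one node, also fails when $b/a$ is small.

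After the computer-assisted work \cite{CLS}, Tang \cite{T} proved uniqueness for $h(s)=-s+|s|^{n-1}s$ with any subcritical power $n$ and $d\ge3$. Uniqueness has since been obtained for the logarithmic nonlinearity \cite{LSZ}, for sublinear ones \cite{ZZ}, for two subcritical powers of which the higher is focusing \cite{ChW}, and for a subcritical power with a small defocusing perturbation \cite{GJL}. These results do not cover \eqref{hF}. To our knowledge, Theorem \ref{main} is the first uniqueness result for all excited states of \eqref{radial} in the full range $a>2b$ when $d\ge3$. The non-degeneracy and Theorem \ref{thmrel} appear to be new for all $k\ge1$.

Our proof follows the variation $v=\partial u/\partial u(0)$ through the successive intervals on which $u$ is monotone. This induction is Tang's. So are the functions $Q$ and $M$ of Section \ref{seckey}, their combination with a coefficient depending on $u$, and its correction by a multiple of $r^{d-1}v/u'$; see \cite{T} and also \cite{ChW}. The difficulty here is saturation. Tang's coefficient is $2F/(sh-2F)$, and for \eqref{hF} its denominator changes sign at an amplitude $u^*<\pi/2$. When $k$ is large, $u$ makes many oscillations of amplitude greater than $u^*$.

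To overcome this, we use the positive part of the reciprocal coefficient, and we shift the correction by a constant adapted to the next oscillation. We also replace the comparison of incoming and outgoing arcs by an argument at a first zero. That argument reduces the problem to an inequality involving $u$ alone (Lemma \ref{apriori}). We derive this inequality from a lower bound on the energy that $u$ must dissipate before its next turning point.

Section \ref{secshoot} sets up the scalar problem and classifies its solutions, assuming a key lemma on $v$. That lemma is proved in Section \ref{seckey}, and the two theorems in Section \ref{secthm}. The appendix contains the elementary facts about $F$ that we need.

\section{The scalar problem and the shooting method}\label{secshoot}

\subsection{Construction of the scalar problem}
Since $(1-g^2)'=-2fg(1-g^2)$, the function $1-g_x^2$ either vanishes identically or keeps its sign. Hence no $x\ge1$ gives a localized solution. For $0<x<1$, put $\nu=d-1$ and
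\begin{equation}\label{change}
x=\sin\alpha,\qquad g(r)=\sin u(\sqrt a\,r),\qquad f(r)=\frac{\sqrt a\,u'(\sqrt a\,r)}{\cos u(\sqrt a\,r)} .
\end{equation}
Then \eqref{radial} becomes
\begin{equation}\label{ode}
u''+\frac\nu ru'+h(u)=0,\qquad u(0)=\alpha\in(0,\pi/2),\quad u'(0)=0,
\end{equation}
with $h$ given by \eqref{hF} and $0<\beta<1/2$. Let $u_*=\arcsin\sqrt{2\beta}$. The function $F$ is even and negative on $(0,u_*)$, while $F$ and $h$ are positive on $(u_*,\pi/2)$. Throughout the paper, we write
\[
p=|u'|,\qquad E=\tfrac12p^2+F(u),\qquad\text{so that}\qquad E'=-\frac\nu rp^2 .
\]
The energy $E$ is strictly decreasing unless $u$ is constant. As $E\le F(\alpha)<F(\pi/2)$, the solution is global and $|u|<\pi/2$. Its zeros are simple, and $E>0$ at each of them.

Let $N(\alpha)$ be the number of zeros of $u$. We say that $\alpha$ is \emph{localized} if $(u,u')\to(0,0)$ at infinity, and \emph{trapped} if $E$ takes a negative value. These two properties exclude each other.

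\subsection{Properties of the solutions}
We begin with the dissipation estimates.

\begin{lem}\label{dissip}
Let $0<r_1<r_2$ and $e\in\R$. Assume that $F(u)\le e\le E$ on $[r_1,r_2]$, and put $Y=E-e$. Then
\begin{equation}\label{diss}
r_1Y(r_1)\ge\Big(\nu-\frac12\Big)\int_{r_1}^{r_2}p^2\,dr,\qquad
r_1\sqrt{2Y(r_1)}\ge(\nu-1)\int_{r_1}^{r_2}p\,dr .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $u$ is not constant, so that $0<2Y\le p^2$ on $[r_1,r_2)$. Then $(rY)'=Y-\nu p^2\le-(\nu-\frac12)p^2$. Moreover, $\eta=r\sqrt{2Y}\le rp$ satisfies
\[
\eta\eta'=r(2Y-\nu p^2)\le-(\nu-1)rp^2\le-(\nu-1)\eta p .
\]
It remains to integrate.
\end{proof}

Put $I=\int_0^{u_*}\sqrt{-2F(s)}\,ds>0$. Suppose that $E\ge0$ and $|u|\le u_*$ on $[r_1,r_2]$, and that $|u|$ takes both values $0$ and $u_*$ there. Since $p\ge\sqrt{-2F(u)}$, the lemma with $e=0$ gives
\begin{equation}\label{cost}
\int_{r_1}^{r_2}p^2\,dr\ge I,\qquad r_1E(r_1)\ge I/2 .
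\end{equation}

The next lemma is of a familiar kind; compare \cite[Section 2]{T} and \cite[Section 3]{ChW}. The argument for its last point comes from \cite[Section 4]{LTR}.

\begin{lem}\label{basic}
Every $\alpha\in(0,\pi/2)$ is trapped or localized, and $N(\alpha)<+\infty$.
\begin{enumerate}[(i)]
\item The trapped values form an open set on which $N$ is locally constant. This set contains $(0,u_*]$, where $N=0$. If $\alpha$ is trapped, then $(u,u')$ tends to $((-1)^{N(\alpha)}\arcsin\sqrt\beta,0)$.
\item If $\alpha$ is localized and $N(\alpha)=k$, then $E>0$, and $u,u',u''$ decay exponentially. The zeros $z_i$ and the critical points $c_i$ of $u$ satisfy
\[
0=c_0<z_1<c_1<\dots<z_k<c_k,
\]
and the amplitudes $A_i=|u(c_i)|$ satisfy $A_0>\dots>A_k>u_*$.
\item $N(\alpha)\to+\infty$ as $\alpha\to\pi/2$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following consequence of continuous dependence. Let $u_n$ be solutions whose energies at points $r_n\to+\infty$ tend to $e\in(\min F,F(\pi/2))\setminus\{0\}$. Then a subsequence of $u_n(r_n+\cdot)$ converges in $C^1_{\rm loc}$ to a nonconstant periodic solution of $w''+h(w)=0$. Its period depends only on $e$, and it changes sign if $e>0$.

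\emph{Step 1.} If $E(R)<0$, then $u$ has no zero in $[R,+\infty)$. This gives the first two assertions of (i). Let $e<0$ be the limit of $E$. If $e>\min F$, then for large $r$ the integral of $p^2$ over a period starting at $r$ is bounded away from zero. Thus $\int^\infty p^2r^{-1}dr=+\infty$, which is impossible. Hence $e=\min F$, and (i) follows.

\emph{Step 2.} Suppose that $\alpha$ is not trapped, so that $E>0$. At a critical point, $F(u)>0$. Hence $|u|>u_*$ there, and the point is a strict local maximum of $|u|$.

Assume that $u$ has infinitely many zeros $z_j\to+\infty$. By \eqref{cost},
\[
E(z_j)\ge\frac I{2z_j},\qquad E(z_j)-E(z_{j+1})\ge\frac I{z_{j+1}} .
\]
On the part of $[z_j,z_{j+1}]$ where $|u|\ge u_*$, we have $|h(u)|\ge\min_{[u_*,\alpha]}h>0$. For large $j$, $|u''|$ is therefore bounded away from zero there. Since $u'$ is bounded, this part has bounded length. The remaining part has length at most
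\[
2\int_0^{u_*}\Big(\frac I{z_{j+1}}-2F(s)\Big)^{-1/2}ds=O(\log z_{j+1}),
\]
because $-F(s)$ is bounded below by a positive multiple of $s^2(u_*-s)$. So $z_{j+1}-z_j=O(\log z_{j+1})$. It follows that, for large $j$, $1/z_{j+1}$ is bounded below by a fixed positive multiple of $\int_{z_j}^{z_{j+1}}(r\log r)^{-1}dr$. Then $\sum1/z_j=+\infty$, which contradicts $E>0$.

Thus $N(\alpha)<+\infty$, and $u$ is eventually monotone, with a limit $\ell\in[-\alpha,\alpha]$. Since $E$ converges, so does $p$, necessarily to $0$. Then $h(\ell)=0$ and $F(\ell)\ge0$, which forces $\ell=0$. So $\alpha$ is localized. The ordering in (ii) follows from the description of the critical points and from $F(A_i)=E(c_i)$. For large $r$, we have $p\ge\sqrt{-2F(u)}\ge\sqrt{\beta/2}\,|u|$, so $u$ decays exponentially. As $|u|$ is eventually convex, $p(r)\le|u(r-1)|$. The equation then bounds $u''$.

\emph{Step 3.} Let $e=F(\pi/2)/2$. Since $\lim E\le0$, for $\alpha$ close to $\pi/2$ there is $R_\alpha$ with $E(R_\alpha)=e$. Comparison with the constant solution $\pi/2$ shows that $R_\alpha\to+\infty$ as $\alpha\to\pi/2$. The observation made at the start of the proof then gives (iii).
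\end{proof}

\subsection{The shooting method}
The function $v=\partial_\alpha u$ solves
\begin{equation}\label{lin}
v''+\frac\nu rv'+h'(u)v=0,\qquad v(0)=1,\quad v'(0)=0 .
\end{equation}
The classification rests on the following lemma, which is proved in Section \ref{seckey}.

\begin{lem}\label{key}
Let $\alpha$ be localized, let $k=N(\alpha)$, and put $c_{k+1}=+\infty$. Then $v$ has exactly one zero in each interval $(c_i,c_{i+1})$, $0\le i\le k$, and no other zero. Moreover, $(-1)^kv\to-\infty$ at infinity, and $(-1)^kv'<0$ for large $r$.
\end{lem}

\begin{rem}
By Sturm's oscillation theorem, it follows that $-\Delta-h'(u)$, acting on radial functions, has exactly $k+1$ negative eigenvalues and a trivial kernel.
\end{rem}

We deduce the classification by the comparison at infinity that is classical for ground states \cite{McL}.

\begin{prop}\label{shoot}
The localized values form an increasing sequence $\{\alpha_k\}_{k\ge0}$ converging to $\pi/2$. With $\alpha_{-1}=0$, we have $N=k$ on $(\alpha_{k-1},\alpha_k]$.
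\end{prop}

\begin{proof}
Let $\bar\alpha$ be localized, with solution $\bar u$, energy $\bar E$ and $N(\bar\alpha)=k$. We claim that every nearby $\alpha\ne\bar\alpha$ is trapped, with $N(\alpha)=k$ if $\alpha<\bar\alpha$ and $N(\alpha)=k+1$ if $\alpha>\bar\alpha$.

Multiply all solutions, and $v$, by $(-1)^k$. Fix $\delta\in(0,u_*)$ such that $h'<0$ on $[0,\delta]$. By Lemmas \ref{basic} and \ref{key}, there is $R>c_k$ with
\[
0<\bar u(R)<\delta,\qquad v(R)<0,\qquad v'(R)<0,\qquad R\bar E(R)<I/2 .
\]
For $\alpha$ close to $\bar\alpha$, the solution $u$ has $k$ zeros in $(0,R)$ and satisfies $0<u(R)<\delta$, $u'(R)<0$ and $0<RE(R)<I/2$. Moreover, if $w=u-\bar u$, then $w(R)$ and $w'(R)$ have the sign of $\bar\alpha-\alpha$.

Let $R_1\le+\infty$ be the first zero of $E$. On $[R,R_1)$, the function $u$ has no critical point with $|u|\le u_*$, and it cannot reach $-u_*$ because of \eqref{cost}. So it is decreasing there.

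As long as $0<u<\delta$, the quantity $(r^\nu w')'=-r^\nu(h(u)-h(\bar u))$ has the sign of $w$, and therefore $|w|$ increases. If $\alpha<\bar\alpha$, this gives $u>w(R)>0$ on $[R,R_1)$. If $\alpha>\bar\alpha$, it gives $u\le\bar u+w(R)$ as long as $u>0$. So $u$ vanishes, necessarily before $R_1$, and it does so exactly once in $[R,R_1)$. In both cases, $R_1=+\infty$ would prevent $u$ from tending to $0$, contrary to Lemma \ref{basic}. Hence $\alpha$ is trapped. Since $u$ has no zero in $[R_1,+\infty)$, the claim follows.

By the claim and Lemma \ref{basic}(i), the localized values form a closed discrete subset of $[u_*,\pi/2)$. The function $N$ vanishes near $0$, is constant between consecutive localized values, and increases by one just after each of them. We conclude with Lemma \ref{basic}(iii).
\end{proof}

\section{Proof of Lemma \ref{key}}\label{seckey}

In this section, $\alpha$ is localized and $k=N(\alpha)$. We use the functions
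\[
K(s)=sh(s)-2F(s),\qquad q(s)=\frac{sh(s)}{2F(s)},\qquad \Theta(s)=\max\{q(s)-1,0\},
\]
the last two being defined for $u_*<s<\pi/2$. By Lemma \ref{geom}, $q$ is decreasing and equals $1$ at a unique point $u^*$. Thus $\Theta=K/(2F)$ on $(u_*,u^*]$, and $\Theta=0$ on $[u^*,\pi/2)$.

\subsection{Auxiliary functions}
Define
\[
J=r^\nu(u'v'-u''v),\qquad Q=rJ-r^\nu u'v,\qquad M=r^\nu(u'v-uv').
\]
These three functions vanish at $r=0$. Where $u'\neq0$, define also
\[
\rho=-\frac{r^\nu v}{u'},\qquad\text{so that}\qquad Q=rJ+p^2\rho .
\]
At such a point, $J$ and $\rho$ cannot both vanish, since $v\not\equiv0$. From \eqref{ode}, its derivative and \eqref{lin}, we obtain
\begin{gather}
J'=\frac{\nu p^2}{r^2}\rho,\qquad \rho'=\frac\nu r\rho-\frac J{p^2},\label{Jrho}\\
Q'=2r^\nu h(u)v=-2\rho\,\frac{d}{dr}F(u),\qquad M'=r^\nu K'(u)v=-\rho\,\frac{d}{dr}K(u).\label{QM}
\end{gather}
Since $r^\nu v=-\rho u'$ and $r^\nu v'=J/u'-\rho u''$, we also have, for every $\theta\in\R$,
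\begin{equation}\label{alg}
\theta Q-M=J\Big(\theta r+\frac u{u'}\Big)+\rho\Big((1+\theta)p^2+uh(u)+\frac{\nu uu'}r\Big).
\end{equation}

We prove by induction on $i\in\{0,\dots,k\}$ the property
\begin{equation*}
(H_i)\qquad\qquad(-1)^iv(c_i)>0\quad\text{and}\quad\Theta(A_i)Q(c_i)-M(c_i)\ge0 .
\end{equation*}
It is clear for $i=0$. Fix $i$, and replace $(u,v)$ by $(-1)^i(u,v)$; this leaves $J,Q,M,\rho$ unchanged. Then $u(c_i)=A_i$, and $u'=-p<0$ on $(c_i,c_{i+1})$. Put
\[
A=\begin{cases}A_{i+1}&\text{if }i<k,\\ u_*&\text{if }i=k,\end{cases}\qquad\qquad e=F(A),\qquad Y=E-e,
\]
and let $t\in(c_i,c_{i+1})$ be the point where $u(t)=A$. On $[t,c_{i+1})$, we have $F(u)\le e<E$, so Lemma \ref{dissip} applies there. When $i<k$, we also put
\[
\theta=\Theta(A),\qquad \Xi=2(1+\theta)Y+Ah(A).
\]

\subsection{An estimate on the profile}
The following lemma does not involve $v$.

\begin{lem}\label{apriori}
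Let $i<k$. Suppose that $\tau\in(t,z_{i+1})$ satisfies $\theta\tau p(\tau)<u(\tau)$. Then
\begin{equation}\label{star}
\Xi-\frac{\nu up}r>\nu p\,\max\Big\{\frac ur-\theta p,0\Big\}\qquad\text{on }[t,\tau].
\end{equation}
\end{lem}

\begin{proof}
Put $X=\sin^2A$ and $\xi=X-2\beta>0$. We distinguish three cases.

\emph{Case 1: $d\ge3$ and $\theta\ge1/2$.} The second inequality of \eqref{diss}, on $[\tau,c_{i+1}]$, gives
\[
\tau p(\tau)\ge\tau\sqrt{2Y(\tau)}\ge(\nu-1)(u(\tau)+A)>2u(\tau).
\]
This contradicts the assumption on $\tau$, so this case does not occur.

\emph{Case 2: $d\ge3$ and $\theta<1/2$, or $d=2$ and $X\ge4/5$.} It is enough to prove that $\Xi>2\nu up/r$ on $[t,\tau]$. On $[t,c_{i+1}]$, we have $p\ge\sqrt{2(e-F(u))}$. The first inequality of \eqref{diss} and Lemma \ref{large}(i) therefore give, for $r\in[t,\tau]$,
\[
rY\ge\Big(\nu-\frac12\Big)\int_{-A}^{u}\sqrt{2(e-F(s))}\,ds\ge\Big(\nu-\frac12\Big)\frac{\pi X\sqrt\xi}{2\sqrt2\,A}\,u .
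\]
Also, $p^2\le2(F(\pi/2)-F(u))=\frac12(1-\sin^2u)(1+\sin^2u-2\beta)\le\frac12$. Hence
\[
\frac{2\nu up}r\le\frac{4AY}{X\sqrt\xi}\cdot\frac{2\nu}{\pi(2\nu-1)} .
\]
On the other hand, $1+\theta\ge q(A)$ and $0<Y<F(\pi/2)-F(A)$. Lemma \ref{large}(ii) then yields
\[
\Xi\ge\frac{4AY}{X\sqrt\xi}\cdot\Gamma,\qquad \Gamma=\frac{X(X+\xi)}{\sqrt{1+\xi}} .
\]
The number $2\nu/(\pi(2\nu-1))$ equals $2/\pi$ if $d=2$ and is at most $4/(3\pi)$ if $d\ge3$. By Lemma \ref{large}(iii), it is smaller than $\Gamma$.

\emph{Case 3: $d=2$ and $X<4/5$.} By Lemma \ref{geom}(iii), $1+\theta=q(A)$, so that $\Xi=2q(A)E$. On $(c_i,z_{i+1})$, we have $(rp)'=rh(u)$, and thus
\[
\Big(\frac{rp}u\Big)'=\frac r{u^2}\big(p^2+uh(u)\big)=\frac r{u^2}\big(2E+K(u)\big)>0,
\]
since $h(u)>0$ for $u\ge u_*$ and $K(u)>0$ for $u\le u_*$. It follows that $\theta p<u/r$ on $[t,\tau]$. So \eqref{star} amounts to the positivity of
\[
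\Psi=\Xi+\theta p^2-\frac{2up}r .
\]
At $c_i$, we have $r^2\Psi\ge0$. On $(c_i,t]$, using $(r^2E)'=2rF(u)$, we find
\[
(r^2\Psi)'=4rF(u)\big(q(A)-q(u)\big)+2\theta r^2ph(u)+2rp^2>0 .
\]
Hence $\Psi(t)>0$. A direct computation also gives
\[
\Psi'=2\Big(h(u)-\frac{2p}r\Big)\Big(\theta p-\frac ur\Big).
\]
At a first zero of $\Psi$ in $(t,\tau]$, we would have $\Psi'\le0$, and so $2p/r\le h(u)$. Lemma \ref{geom}(iii) would then give $2up/r\le uh(u)\le Ah(A)$, whence $\Psi\ge2(1+\theta)Y>0$, a contradiction.
\end{proof}

\subsection{The induction}
Assume $(H_i)$. Then $v(c_i)>0$ and $J(c_i)=c_i^\nu h(A_i)v(c_i)\ge0$.

\medskip
\textbf{Step 1. The interval $(c_i,t]$.} Put
\[
B_0=rJ+2E\rho,\qquad T=\Theta(u)Q-M,
\]
where $T$ is defined for $u>u_*$. We show that
\begin{equation}\label{step1}
J>0\ \text{ on }(c_i,t],\qquad B_0(t)\ge0,\qquad T(t)>0\ \text{ if }i<k .
\end{equation}

(a) \emph{The Pohozaev function.} Let $r_*\in[t,c_{i+1})$ be the point where $u=u_*$, and let $P=2r^dE+(d-2)r^\nu uu'$. On $(c_i,r_*)$,
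\[
P'=2r^\nu F(u)\big(d-(d-2)q(u)\big),
\]
which changes sign at most once, from positive to negative. Clearly $P(c_i)\ge0$. Apply the second inequality of \eqref{diss} with $e=0$, on $[r_*,z_{i+1}]$ if $i<k$, and on $[r_*,r_2]$ with $r_2\to+\infty$ if $i=k$. It gives $r_*p(r_*)\ge(d-2)u_*$, that is, $P(r_*)\ge0$. Hence $P\ge0$ on $[c_i,r_*]$.

(b) \emph{Amplitudes above $u^*$.} If $A_i\le u^*$, put $t_0=c_i$. Otherwise, let $t_0$ be the last point of $[c_i,t]$ at which $u\ge u^*$. On $(c_i,t_0]$, we then have $T=-M$ and $K'(u)<0$, and $M(c_i)\le0$ by $(H_i)$. As long as $v>0$, \eqref{QM} gives $M<0$, so that $(v/u)'=-M/(r^\nu u^2)>0$. Thus $v$ cannot vanish in $[c_i,t_0]$. Consequently $\rho>0$ and $J$ increases, so $J$, $B_0$ and $T$ are positive on $(c_i,t_0]$. If $t_0=t$, this proves \eqref{step1}.

(c) \emph{Amplitudes below $u^*$.} Suppose that $t_0<t$. We know that $v(t_0)>0$, $J(t_0)\ge0$ and $T(t_0)\ge0$. In particular, $J$ and $B_0$ are positive just to the right of $t_0$. At the points of $(t_0,t]$ where $u>u_*$, we have
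\begin{align}
T'&=-\Theta'(u)\,p\,B_0,\label{Tprime}\\
T&=\Big(\Theta(u)-\frac u{rp}\Big)B_0+\Big(\frac{2uF(u)}{rp}+\frac P{r^d}\Big)\rho .\label{TB}
\end{align}
The first identity follows from \eqref{QM}, from $2\Theta h-K'=-2F\Theta'$, and from $B_0=Q+2F(u)\rho$. For the second, substitute $uh(u)=2(1+\Theta(u))F(u)$ and $rJ=B_0-2E\rho$ in \eqref{alg}.

Suppose that $J$ or $B_0$ vanishes for the first time at some $r_1\in(t_0,t]$. If $J(r_1)=0$, then $J'(r_1)\le0$ gives $\rho(r_1)\le0$, whereas $B_0(r_1)\ge0$ gives $\rho(r_1)\ge0$. This is impossible. So $J(r_1)>0$ and $B_0(r_1)=0$, whence $\rho(r_1)<0$. If $u(r_1)>u_*$, then $T(r_1)>0$ by \eqref{Tprime}, since $\Theta'<0$; but $T(r_1)<0$ by \eqref{TB} and (a). The only remaining possibility is that $i=k$ and $r_1=t$. Together with \eqref{Tprime}, this proves \eqref{step1}.

\medskip
\textbf{Step 2. The zero of $v$.} On $[t,c_{i+1})$, consider
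\[
B=rJ+2Y\rho=Q+2(F(u)-e)\rho,\qquad\text{for which}\qquad B'=2(F(u)-e)\rho'
\]
by \eqref{QM}. We also record that, by \eqref{Jrho},
\begin{equation}\label{mono}
\Big(\frac\rho{r^\nu}\Big)'=-\frac J{r^\nu p^2}.
\end{equation}

The function $\rho$ cannot stay positive on $[t,c_{i+1})$. Otherwise $J\ge J(t)>0$ there. The right-hand side of \eqref{mono} would then have integral $-\infty$, because $p=O(c_{i+1}-r)$ if $i<k$, and $p$ decays exponentially if $i=k$.

Let $\tau$ be the first point of $[t,c_{i+1})$ at which $\rho\le0$. Then $J>0$ on $[t,\tau]$, and $B(\tau)\ge0$. Indeed, $B(\tau)=\tau J(\tau)$ if $\tau>t$, and $B(\tau)=B_0(t)-2e\rho(t)$ if $\tau=t$.

To the right of $\tau$, as long as $J>0$, we have $\rho<0$ and $\rho'<0$ by \eqref{mono} and \eqref{Jrho}. So $B$ is strictly increasing, and $rJ=B-2Y\rho\ge B>0$. Therefore $J$ never vanishes, and
\begin{equation}\label{step2}
J>0\ \text{ on }(c_i,c_{i+1}),\qquad \rho'<0\ \text{ on }(\tau,c_{i+1}),\qquad \liminf_{r\uparrow c_{i+1}}rJ(r)>0 .
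\end{equation}
By \eqref{mono}, $v/p=\rho/r^\nu$ is strictly decreasing on $(c_i,c_{i+1})$. It is positive near $c_i$ and negative near $c_{i+1}$, so $v$ has exactly one zero in this interval. If $i<k$, then $J(c_{i+1})=c_{i+1}^\nu h(-A)v(c_{i+1})>0$, so $v(c_{i+1})<0$. This is the first half of $(H_{i+1})$.

\medskip
\textbf{Step 3. The second half of $(H_{i+1})$.} Let $i<k$ and let $G=2\theta F-K$. This function is even. By Lemma \ref{geom}(ii), $G(u)\le G(A)$ on $[t,c_{i+1}]$, with strict inequality where $0<|u|<A$. Define
\[
\Lambda=\theta Q-M+\big(G(u)-G(A)\big)\rho\qquad\text{on }[t,c_{i+1}).
\]
From \eqref{QM} and \eqref{alg}, we get
\begin{equation}\label{Lambda}
\Lambda'=\big(G(u)-G(A)\big)\rho',\qquad
\Lambda=J\Big(\theta r-\frac up\Big)+\rho\Big(\Xi-\frac{\nu up}r\Big).
\end{equation}
Near $c_{i+1}$, we have $G(u)-G(A)=O((c_{i+1}-r)^2)$ and $\rho=O((c_{i+1}-r)^{-1})$. Hence $\Lambda$ tends to $\theta Q(c_{i+1})-M(c_{i+1})$. By \eqref{step2}, $\Lambda$ is nondecreasing on $[\tau,c_{i+1})$. It is therefore enough to show that $\Lambda(\tau)\ge0$.

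Suppose that $\Lambda(\tau)<0$. Since $\Lambda(t)=T(t)>0$, we have $\tau>t$, and so $\rho(\tau)=0$. Then \eqref{Lambda} gives $\theta\tau p(\tau)<u(\tau)$. In particular $\tau<z_{i+1}$, and Lemma \ref{apriori} applies.

Let $r_1\in(t,\tau)$ be the first zero of $\Lambda$. At this point, $\rho>0$, $0<u<A$ and $\Lambda'\le0$. Hence $\rho'\ge0$, which by \eqref{Jrho} means that $0<J\le\nu p^2\rho/r$. Inserting this in \eqref{Lambda} and using \eqref{star}, we find, at $r_1$,
\[
\Lambda\ge\rho\left(\Xi-\frac{\nu up}r-\nu p\max\Big\{\frac ur-\theta p,0\Big\}\right)>0 .
\]
This contradiction proves $(H_{i+1})$.

\medskip
\textbf{Step 4. Behavior at infinity.} By induction, $(H_i)$ and the conclusions of Step 2 hold for all $i\le k$. This proves the assertion about the zeros of $v$. Now take $i=k$. For large $r$, we have $v<0$ and $h'(u)\le-\beta/2$, so that
\[
(r^\nu v')'\le\tfrac\beta2r^\nu v<0 .
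\]
If $v'$ remained nonnegative, then $v$ and $v'$ would be bounded. The exponential decay of $u'$ and $u''$ would give $rJ\to0$, against \eqref{step2}. So $v'<0$ for large $r$. Then $v$ is bounded above by a negative constant, and integrating the last inequality twice shows that $v\to-\infty$. This completes the proof of Lemma \ref{key}. \qed

\section{Proof of Theorems \ref{main} and \ref{thmrel}}\label{secthm}

\begin{proof}[Proof of Theorem \ref{main}]
Put $x_k=\sin\alpha_k$. Up to the dilation in \eqref{change}, the zeros of $g$ and $f$ are those of $u$ and $u'$. Points (1) and (2) therefore follow from Lemma \ref{basic}, Proposition \ref{shoot} and the remark on $x\ge1$ made in Section \ref{secshoot}.

Next, $\partial_xg_x(r)=(v\cos u)(\sqrt a\,r)/\cos\alpha$. By Lemma \ref{key}, at $x=x_k$ this function has $k+1$ zeros and is unbounded. The linearized equations are
\[
(r^\nu\tilde f)'=r^\nu\big(2fg\tilde f+(f^2-3ag^2+b)\tilde g\big),\qquad \tilde g'=(1-g^2)\tilde f-2fg\tilde g .
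\]
For a bounded solution, $r^\nu\tilde f\to0$ and $\tilde g$ has a limit $\tilde g(0)$ as $r\to0$. Integrating from $0$ and applying Gronwall's lemma, we see that $(\tilde f,\tilde g)=\tilde g(0)\,\partial_x(f_x,g_x)$. Boundedness then forces $\tilde g(0)=0$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrel}]
\emph{Step 1. Existence.} For $j\in\{\sigma,\omega\}$, let $\mathcal R_j=(1-m\,m_j^{-2}\Delta)^{-1}$. After the change of variables \eqref{scaling}, the last two equations of \eqref{rel} read
\[
S=-\mathcal R_\sigma\Big(m|\varphi|^2-\frac{|\chi|^2}4\Big),\qquad
V=\Big(1-\frac a{2m}\Big)\mathcal R_\omega\Big(m|\varphi|^2+\frac{|\chi|^2}4\Big).
\]
With $\Phi=(\varphi,\chi)$, the first two become $\mathcal D\Phi+\mathcal N_m(\Phi)=0$, where
\begin{gather*}
\mathcal D\Phi=(i\bm\sigma\cdot\nabla\chi+b\varphi,\,-i\bm\sigma\cdot\nabla\varphi+\chi),\qquad
\mathcal N_m(\Phi)=(U_m\varphi,W_m\chi),\\
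U_m=2(S+V),\qquad W_m=\frac{S-V-\mu}{2m}.
\end{gather*}
The system \eqref{dirac} has the same form, with $U_\infty=|\chi|^2-a|\varphi|^2$ and $W_\infty=-|\varphi|^2$.

Let $\mathcal X^s$ be the closed real subspace of $H^s(\R^3,\mathbb C^4)$ made of the spinors \eqref{ansatz}. The operator $\mathcal D$ is an isomorphism from $\mathcal X^2$ to $\mathcal X^1$, with inverse
\[
(b-\Delta)^{-1}\begin{pmatrix}1&-i\bm\sigma\cdot\nabla\\ i\bm\sigma\cdot\nabla&b\end{pmatrix}.
\]
Inspection of the Fourier multipliers shows that $\mathcal R_j$ has norm at most $1$ on $H^2$ and tends strongly to the identity, and that
\[
\|\mathcal R_j-1\|_{H^2\to H^1}=O(m^{-1/2}),\qquad
m\|\mathcal R_\omega-\mathcal R_\sigma\|_{H^2\to H^2}\le\frac{mD}{m_\omega^2}=O(m^{-1}).
\]
In dimension three, $H^2$ is an algebra that acts continuously on $H^1$. Hence $\mathcal N_m\to\mathcal N_\infty$ in $C^1$ on bounded sets, as maps from $\mathcal X^2$ to $\mathcal X^1$.

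Let $\Phi^k$ be the spinor given by $(f_{x_k},g_{x_k})$. It belongs to $\mathcal X^2$, because $u(|y|)$ is a smooth solution of $\Delta u+h(u)=0$ that decays exponentially with its derivatives. The operator $\mathcal L=\mathcal D+\mathcal N_\infty'(\Phi^k)$ from $\mathcal X^2$ to $\mathcal X^1$ is a compact perturbation of $\mathcal D$. It is injective by Theorem \ref{main}(3), since $H^2\subset L^\infty$. So it is invertible. For large $m$, the map
\[
\Phi\mapsto\Phi-\mathcal L^{-1}\big(\mathcal D\Phi+\mathcal N_m(\Phi)\big)
\]
is then a contraction of a small ball around $\Phi^k$. Its fixed point $(\varphi_m,\chi_m)$ tends to $\Phi^k$ in $H^2$.

\emph{Step 2. The nodes.} The radial components $(f,g)$ of $(\varphi_m,\chi_m)$ satisfy
\[
(r^2f)'=r^2(b+U_m)g,\qquad g'=(1+W_m)f .
\]
As $m\to+\infty$, the functions $f,g,U_m,W_m$ converge uniformly to $f_{x_k}$, $g_{x_k}$, $f_{x_k}^2-ag_{x_k}^2$ and $-g_{x_k}^2$. In particular, $(f,g)$ converges in $C^1$ on compact subsets of $(0,+\infty)$. We can choose $0<\delta<R$, independent of $m$, such that the zeros of $f_{x_k}$ and $g_{x_k}$ in $(0,+\infty)$ lie in $(\delta,R)$ and the following holds for large $m$.

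On $(0,\delta]$, we have $g>0$ and $b+U_m<0$, because $ax_k^2>b$. Hence $f<0$ there. On $[R,+\infty)$, both $b+U_m$ and $1+W_m$ are positive, so $r^2fg$ is strictly increasing. Since it is integrable, it is negative. Finally, the zeros of $f_{x_k}$ and $g_{x_k}$ are simple, so $f$ and $g$ each have exactly $k$ zeros in $[\delta,R]$.
\end{proof}

\appendix
\section{Geometric properties of $F$}

We write $Z=\sin^2s$, so that $2F(s)=Z(Z-2\beta)/2$ and
\begin{equation}\label{qK}
q(s)=2s\cot s\,\frac{Z-\beta}{Z-2\beta},\qquad \frac{K(s)}Z=(Z-\beta)\,s\cot s+\beta-\frac Z2 .
\end{equation}

\begin{lem}\label{geom}
\begin{enumerate}[(i)]
\item We have $q'<0$ on $(u_*,\pi/2)$, and $q=1$ at a unique point $u^*$. Moreover, $K>0$ on $(0,u^*)$ and $K'<0$ on $[u^*,\pi/2)$.
\item If $u_*<A<\pi/2$ and $G=2\Theta(A)F-K$, then $G(s)<G(A)$ for $0<s<A$.
\item If $u_*<A<\pi/2$ and $\sin^2A\le4/5$, then $q(A)>1$, and $sh(s)\le Ah(A)$ for $0\le s\le A$.
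\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{qK}, $q$ is a product of two positive functions with negative derivatives, and it goes from $+\infty$ to $0$. Since $K=2F(q-1)$, we have $K>0$ on $(u_*,u^*)$ and $K'=2h(q-1)+2Fq'<0$ on $[u^*,\pi/2)$. For $\beta<Z\le2\beta$, \eqref{qK} shows that $K>0$. For $0<Z\le\beta$, we write $K/Z=(\beta-Z)(1-s\cot s)+Z/2>0$.

(ii) If $A<u^*$, then $G(A)=0$. On $(0,u_*]$, we have $G\le-K<0$, and on $(u_*,A)$, we have $G=2F\,(q(A)-q)<0$. If $A\ge u^*$, then $G=-K$ and the claim follows from (i).

(iii) Here $\tan A\le2$, so $q(A)>2A\cot A\ge\arctan2>1$. For $Z\le\beta$, we have $sh(s)\le0$. For $Z>\beta$, write $sh(s)=(1-\beta/Z)\,s\sin^3s\cos s$. The first factor is positive and increasing. The logarithmic derivative of the rest is
\[
\frac1s+3\cot s-\tan s\ge\frac2\pi+\frac32-2>0\qquad\text{for }s\le A.\qedhere
\]
\end{proof}

\begin{lem}\label{large}
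Let $u_*<A<\pi/2$, $X=\sin^2A$, $\xi=X-2\beta$ and $\Gamma=X(X+\xi)/\sqrt{1+\xi}$.
\begin{enumerate}[(i)]
\item For $0\le s_1\le A$,
\[
\int_{-A}^{s_1}\sqrt{2(F(A)-F(s))}\,ds\ge\frac{\pi X\sqrt\xi}{2\sqrt2\,A}\,s_1 .
\]
\item We have
\[
2q(A)+\frac{Ah(A)}{F(\pi/2)-F(A)}\ge\frac{4A\,\Gamma}{X\sqrt\xi}.
\]
\item If $X\ge4/5$, then $\Gamma>2/\pi$. If $q(A)<3/2$, then $\Gamma>4/(3\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $2(F(A)-F(s))=(X-Z)(Z+\xi)/2\ge\xi w(s)^2/2$, where $w=\sqrt{X-Z}$. The function $w$ is even and decreases on $[0,A]$. Hence
\[
\int_{-A}^{s_1}w\,ds\ge\Big(1+\frac{s_1}A\Big)\int_0^Aw\,ds\ge\frac{2s_1}A\int_0^Aw\cos s\,ds=\frac{2s_1}A\cdot\frac{\pi X}4 .
\]

(ii) We have $q(A)=A\cot A\,(X+\xi)/\xi$ and $F(\pi/2)-F(A)=(1-X)(1+\xi)/4$. So the left-hand side equals
\[
2A(X+\xi)\Big(\frac{\cot A}\xi+\frac{\tan A}{1+\xi}\Big),
\]
and the inequality of arithmetic and geometric means gives the claim.

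(iii) For fixed $X$, the quantity $\Gamma$ increases with $\xi$. Thus $\Gamma>X^2$, which is at least $16/25>2/\pi$ when $X\ge4/5$.

Now assume that $q(A)<3/2$. Then $A\cot A<3/4$. At the point where $\sin^2s=11/20$, we have $s\ge\pi/4+1/20>0.835$ and $\cot s=\sqrt{9/11}>0.9$, so $s\cot s>3/4$. Since $s\cot s$ is decreasing, $X>11/20$. Moreover, $\xi>1-X$, since otherwise
\[
q(A)\ge\frac{A\cot A}{1-X}=\frac{2A}{\sin2A}>\frac\pi2>\frac32 .
\]
Therefore $\Gamma>X/\sqrt{2-X}>0.45>4/(3\pi)$.
\end{proof}

\begin{rem}\label{remCGY}
We check the ranges quoted in the introduction for the condition $(F/h)'\ge(d-2)/2$ on $(u_*,\pi/2)$. For $d=2$, it holds because $F/h=s/(2q)$ is increasing. For $d=3$, it is the nonnegativity of
\[
h^2-2Fh'=\tfrac12Z^2\big(2Z^2-(1+6\beta)Z+3\beta+2\beta^2\big).
\]
The last factor has its minimum in $(2\beta,1)$, and its discriminant is $(1-2\beta)(1-10\beta)$. So the condition holds exactly when $\beta\ge1/10$. For $d=4$, it reads $h'=-4Z^2+(3+2\beta)Z-\beta\le0$ for $2\beta<Z<1$, that is, $\beta\ge5/12$. For $d\ge5$, it fails near $u_*$, where $(F/h)'=1$.
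\end{rem}

\end{document}
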